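\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem*{thm1}{Theorem 1}
\newtheorem*{thm2}{Theorem 2}
\newtheorem*{Quest}{Question}

\newcommand{\Ps}{\mathbb{P}}
\newcommand{\co}{\mathbb{C}}
\renewcommand{\O}{\mathcal O}
\renewcommand{\L}{\mathcal L}
\newcommand{\N}{\mathcal N}
\newcommand{\G}{\mathcal G}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}

\begin{document}

\title{Recovering canonical curves from their inflection hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The inflection hyperplanes of a canonical curve are its osculating hyperplanes at the Weierstrass points. Do they determine the curve? For a general plane quartic they do, by a theorem of Pacini and Testa. We prove the same for a general complex canonical curve of every genus $g\ge4$. We also show that every elliptic normal curve is determined by its inflection hyperplanes and one inflection point.
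\end{abstract}

\maketitle

\section{Introduction}

A canonical curve of genus $g$ carries two classical configurations of hyperplanes. The first consists of the theta hyperplanes, which for $g=3$ are the bitangents of a plane quartic. Caporaso and Sernesi recovered a general quartic from its bitangents in \cite{CS1}, and a general canonical curve of any genus from its theta hyperplanes in \cite{CS2}. We refer to \cite{L} for arbitrary smooth quartics, to \cite{GS} for abelian varieties, and to \cite{CL} for effective results in low genus.

The second configuration consists of the \emph{inflection hyperplanes}, that is, the osculating hyperplanes at the Weierstrass points. A general curve has $g^3-g$ of them, and they are the cusps of its dual curve. The reconstruction problem for this configuration was raised, for plane curves, by Pacini and Testa in \cite{PT1}. They recovered every smooth cubic from its inflection lines, and a general quartic from its inflection lines and one inflection point. They treated special quartics in \cite{PT2}, and in \cite{PT3} they recovered a general quartic from the lines alone.

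One motivation given in \cite{PT1} is to refine the Torelli theorem in genus three. This makes sense in any genus: if $P$ is a simple Weierstrass point, its inflection hyperplane is the image of $(g-1)P$ under the Gauss map of the theta divisor. We prove that these $g^3-g$ values of the Gauss map suffice. The number of theta hyperplanes, by comparison, is $2^{g-1}(2^g-1)$.

\begin{thm1}
Let $C\subset\Ps^{g-1}$ be a general complex canonical curve of genus $g\ge4$. If $C'\subset\Ps^{g-1}$ is any smooth canonical curve with the same set of inflection hyperplanes, then $C'=C$.
\end{thm1}

No ordering of the hyperplanes and no inflection point is given. Together with \cite{PT3}, this solves the problem for the general curve of every genus $g\ge3$.

As in \cite{CS1,CS2,PT1}, we argue by degeneration. The difficulty is that, when $C$ degenerates, nothing is known about the limit of $C'$. The proofs for quartics control this limit through the invariant theory of ternary quartics, which is not available here. We let $C$ acquire an elliptic tail $E$. In Section~\ref{cusp} we prove that the limit hyperplanes coming from the other component are in linear general position. By a count on the limit stable map (Lemma~\ref{recog}) and a count of moduli (Lemma~\ref{special}), this forces $C'$ to acquire a tail of genus one as well, and we show that this tail is $E$. If $C'\ne C$, the two curves then differ, to leading order, by a normal vector field along $E$ with a single pole. The common hyperplanes force this pole to have order at least $g^2-2$, whereas the quadrics and cubics through $C$ bound its order by $g^2-6$.

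The method needs $C$ to be general, and we do not know the answer to the following.

\begin{Quest}
Is every smooth canonical curve of genus $g\ge4$ determined by its inflection hyperplanes?
\end{Quest}

To identify the two tails we use a result which needs no generality assumption.

\begin{thm2}
Let $E,E'\subset\Ps^{n-1}$ be complex elliptic normal curves of degree $n\ge3$. If they have the same $n^2$ inflection hyperplanes and one inflection point in common, then $E=E'$.
\end{thm2}

For $n=3$ this is contained in \cite{PT1}, where the point is not needed. Our proof, in Section~\ref{ell}, is independent of the other sections. It computes in two ways the self-intersection of an incidence curve on $E'\times E$.

\subsection{Notation}

We work over $\co$ and identify a hyperplane with its equation up to scalar. Let $X$ be a smooth projective curve of genus $\gamma$, with an $m$-dimensional space of sections of a line bundle of degree $e$. If $a_0<\dots<a_{m-1}$ are the vanishing orders at $x\in X$, the \emph{weight} of $x$ is $\sum(a_i-i)$. By the Pl\"ucker formula, the total weight is
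\begin{equation}\label{plu}
me+m(m-1)(\gamma-1).
\end{equation}
A point of positive weight is an \emph{inflection point}, and it is \emph{simple} if its weight is one. Its \emph{inflection hyperplane} $H_x$, or $H_x(X)$, is the section of order $a_{m-1}$. The weight is the order of a Wronskian. Hence, in a family, the weight of a smooth point of the special fiber is the total weight of the points specializing to it. Recall that all Weierstrass points of a general curve are simple.

In Sections~\ref{lim}--\ref{rec} we fix $g\ge4$ and set
\[
r:=g-1,\qquad M:=(g-1)(g^2-1)=r^3+2r^2 .
\]
A section of a line bundle of degree $2g-2$ has at most one zero of order at least $g$. So for a curve of degree $2g-2$ in $\Ps^r$, distinct inflection points have distinct inflection hyperplanes.

Let $A$ be a smooth curve of genus $g-1$, and let $p\in A$ be a point which is not a Weierstrass point. Then $|K_A+2p|$ maps $A$ birationally onto a curve in $\Ps^r$, with vanishing orders $0,2,3,\dots,g$ at $p$. By \eqref{plu}, the other inflection points have total weight $M$. We denote by $S(A,p)$ the set of their inflection hyperplanes.

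Let $R=\co[[t]]$, with fraction field $K$ and valuation $v$. We pass to finite extensions without changing notation. Canonical curves $C\subset\Ps^r_K$ are assumed to be smooth, with simple and $K$-rational Weierstrass points. A \emph{lattice} is a free $R$-submodule $\Lambda\subset H^0(\Ps^r_K,\O(1))$ of rank $g$, considered up to scalars. It defines a model of $\Ps^r_K$, whose special fiber has $\ol\Lambda:=\Lambda/t\Lambda$ as its space of linear forms. Every hyperplane has a \emph{$\Lambda$-limit} in this fiber. If $X$ is a component of the special fiber of a semistable model of $C$, there is a unique lattice $\Lambda_X$ for which the induced map on $X$ is nondegenerate, namely the unit ball of the valuation along $X$. The space $\ol\Lambda_X$ is the $X$-aspect of the limit canonical series (see \cite{EH1,EM}).

\section{Limits of inflection hyperplanes}\label{lim}

The limits of Weierstrass points on a curve with an elliptic tail or a node are well known (see \cite{EH2,Cu,WL}). We need the limits of the hyperplanes too.

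\begin{Lem}\label{tail}
Let $C\subset\Ps^r_K$ be a canonical curve with stable reduction $A\cup_pE$, where $A$ is smooth of genus $g-1$ and $E$ is irreducible of arithmetic genus one. Then $\ol\Lambda_A=H^0(K_A+2p)$. If $p$ is not a Weierstrass point of $A$, then $\ol\Lambda_E=H^0(\O_E(gp))$ and the following hold.
\begin{itemize}
\item[(i)] The subspace of $\ol\Lambda_E$ of sections vanishing at $p$ depends only on the pair $(\Lambda_A,\Lambda_E)$.
\item[(ii)] A hyperplane whose $\Lambda_A$-limit does not vanish at $p$ has $\Lambda_E$-limit $H_p(E)$. The same holds with $A$ and $E$ exchanged.
\item[(iii)] Exactly $g^2-1$ Weierstrass points specialize to $E$. Let $T$ be the list formed by $H_p(E)$ and the $\Lambda_E$-limits of their hyperplanes. If $E$ is smooth, $T$ consists of the $g^2$ distinct inflection hyperplanes of $E$. If $E$ is nodal, $T$ has repetitions.
\item[(iv)] A subspace of $\ol\Lambda_E$ of dimension $m$, with $0<m<g$, contains at most $mg$ members of $T$. It contains fewer than $mg$ if $E$ is smooth.
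\end{itemize}
\end{Lem}

\begin{proof}
Let $xy=\tau$ be the equation of the stable model at $p$, where $x$ is a coordinate on $A$. Let $D$ be the Cartier divisor supported on $E$ with equation $x$ at $p$. The line bundle $\L_i:=\omega((1-i)D)$ restricts to $K_A+(2-i)p$ on $A$ and to $\O_E(ip)$ on $E$. For $i=0$, neither restriction has a base point at $p$ and the special fiber has $h^0=g$. So all its sections lift, which gives the first assertion.

If $p$ is not a Weierstrass point, the same is true for all $i\in\{0,2,3,\dots,g\}$. For each such $i$ choose $\sigma_i\in H^0(\L_i)$ not vanishing at $p$. As a section of $\L_0$, it restricts to $A$ with order $i$ at $p$. Likewise $\tau^{g-i}\sigma_i$ is a section of $\L_g$, and it restricts to $E$ with order $g-i$ at $p$. Thus
\[
\Lambda_A=\bigoplus R\sigma_i,\qquad \Lambda_E=\bigoplus R\,\tau^{g-i}\sigma_i .
\]
This gives $\ol\Lambda_E$ and (ii). The representatives above are normalized by $\Lambda_E\subset\Lambda_A$ and $\Lambda_E\not\subset t\Lambda_A$. The subspace in (i) is the image of $\Lambda_E\cap t\Lambda_A$, which proves (i).

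Exactly $M$ Weierstrass points specialize to $A-p$, so the other $g^2-1$ specialize to $E$. Suppose that $E$ is smooth. Then one of them specializes to each inflection point of $E-p$, which gives (iii). If a subspace of dimension $m<g$ contains $H_x$, it has weight at least $g-m+1\ge2$ at $x$. By \eqref{plu} it contains at most $mg/2$ members of $T$.

Suppose that $E$ is nodal. It has $g$ smooth inflection points, including $p$, and their hyperplanes miss the node. Write the model at the node as $xy=t^\ell$, with $g\mid\ell$, and trivialize $\L_g$ there. Every section has a unique expansion $c_0+\sum_{i>0}(c_ix^i+c_{-i}y^i)$. For $0<b<g$, there is up to scalar a unique $\ol u_b\in\ol\Lambda_E$ with orders at least $b$ and $g-b$ on the two branches, and these orders are exact. So the $g-1$ functionals $c_i$ with $b-g<i<b$ are independent modulo $t$, and $\ol u_b$ lifts to
\[
u_b=x^b\cdot(\text{unit})+y^{g-b}\cdot(\text{unit}).
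\]
The $u_b$, together with a section $u_0$ which is a unit at the node, form a basis of $\Lambda_E$.

For $0<a<g$, put $\xi_a=(g-a)\ell/g$ and $x=t^{\xi_a}z$. After rescaling, $u_b$ reduces to $z^b$ if $b<a$, to $z^{b-g}$ if $b>a$, and to $z^a+cz^{a-g}$ with $c\ne0$ if $b=a$. The Wronskian of these functions has exactly $g$ zeros in $\co^*$. Hence $g$ Weierstrass points satisfy $v(x)=\xi_a$. As $a$ varies, we obtain all the remaining $g(g-1)$ points.

Let $P$ be one of these points. The section $H_P$ has at least $g$ zeros specializing to the node, so its limit is some $\ol u_b$. It then has exactly $g$ such zeros, all at $P$, and its Newton polygon gives $v(x(P))=\xi_b$. So $T$ consists of the $g$ hyperplanes missing the node and of each $\ol u_b$ repeated $g$ times. A subspace of dimension $m$ contains at most $m$ of the $\ol u_b$, and at most $m-1$ of them if it contains a hyperplane missing the node. This proves (iv).
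\end{proof}

The next lemma detects a large component from the limit hyperplanes alone.

\begin{Lem}\label{recog}
Let $C\subset\Ps^r_K$ be a canonical curve and $\Lambda$ a lattice. Suppose that the $\Lambda$-limits of the inflection hyperplanes include a set $S$ of $M$ hyperplanes, any $g$ of which are linearly independent. Then $\Lambda=\Lambda_X$ for a component $X$ of the stable reduction of $C$ of geometric genus at least $g-1$.
\end{Lem}

\begin{proof}
Let $f\colon X_0\to\Ps^r$ be the limit of $C$ as a stable map to the model defined by $\Lambda$ (see \cite{FP}). Let $X$ be the normalization of a component of maximal degree $e$. Let $\gamma$ be its genus and $m-1$ the dimension of the span of its image. Every other component has degree less than $g$.

Call \emph{junction} a connected component of the union of the nodes of $X_0$ and the contracted components. Suppose that the $j$-th junction has arithmetic genus $p_j$, taken to be zero for a point, and meets $b_j$ branches of noncontracted components. If these components have geometric genera $\gamma_i$, then
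\[
g-1=\sum_i(\gamma_i-1)+\sum_j(p_j+b_j-1).
\]
By stability each term of the last sum is positive. There are at most $2r-e$ noncontracted components besides $X$. Hence there are at most $g-\gamma+2r-e$ junctions.

Let $H\in S$, and consider the specialization of a Weierstrass point whose hyperplane has limit $H$. We see that one of the following holds:
\begin{itemize}
\item[(a)] $H$ contains the image of a junction;
\item[(b)] $H$ does not contain $f(X)$, and has order at least $g$ at some $x\in X$;
\item[(c)] $X_0=X$ is smooth and $H$ contains $f(X)$.
\end{itemize}
At most $r$ members of $S$ pass through a point. So each junction accounts for at most $r$ members, and so does (c). In case (b), suppose that $k\ge1$ of the $m$ vanishing orders at $x$ are at least $g$. The linear forms of order at least $g$ at $x$ form a proper subspace of dimension $g-m+k$, which contains at most $g-m+k$ members of $S$. On the other hand, $x$ has weight at least $k(g-m+k)$. By \eqref{plu},
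\[
M\le \bigl[me+r(2r-e)\bigr]+\bigl[m(m-1)(\gamma-1)+r(g-\gamma)\bigr]+\epsilon,
\]
where $\epsilon=r$ if $\gamma=g$ and $m<g$, and $\epsilon=0$ otherwise.

If $\gamma\le g-2$, the two brackets are at most $2r^2+2r$ and $r^2(r-1)$. This gives $M\le r^3+r^2+2r$, which is false because $r\ge3$. If $\gamma\ge g-1$ and $m<g$, they are at most $2r^2$ and $r^2(r-1)$. This gives $M\le r^3+r^2+r$, which is again false. Thus $\gamma\ge g-1$ and $m=g$.
\end{proof}

We finally record the infinitesimal effect of fixing an inflection hyperplane; for plane quartics, compare \cite[Lemma 3.1]{PT1}. Let $f\colon X\to\Ps^r$ be a nondegenerate map of degree $e$, and let $\N$ be its normal sheaf modulo torsion. The osculating spaces define subbundles $0=\N_1\subset\N_2\subset\dots\subset\N_r=\N$. The line bundle $Q_j:=\N_j/\N_{j-1}$ has degree $e+d_{j-1}-d_j$, where $d_j$ is the degree of the curve of osculating $j$-planes and $d_r=0$.

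For an elliptic normal curve in $\Ps^r$ we have $d_j=(j+1)g$ for $j<r$, so
\begin{equation}\label{degE}
\deg Q_j=0\quad(2\le j<r),\qquad \deg Q_r=g^2 .
\end{equation}
For $|K_A+2p|$, if the inflection points other than $p$ are simple, we have $d_j=(j+1)(2r+j(r-1))-j$ for $j<r$, so
\begin{equation}\label{degA}
\deg Q_j=1-2j(r-1)<0\quad(2\le j<r),\qquad \deg Q_r=r^3+2r+1 .
\end{equation}

\begin{Lem}\label{field}
Let $x$ be a simple inflection point of $f$. Let $f_1,f_2$ be deformations over $R$ of the germ of $f$ at $x$, such that $f_2\equiv f_1+t^k\nu \bmod t^{k+1}$ in affine coordinates, with $k\ge1$. Suppose that $f_1$ and $f_2$ have the same inflection hyperplane. If the class of $\nu$ is a section of $\N_j$, with $j\ge2$, then its image in $Q_j$ vanishes at $x$. For $j=r$ it vanishes to order at least two.
\end{Lem}

\begin{proof}
Let $z$ be a coordinate at $x$, and let $h$ be an affine equation of the common hyperplane, with nonzero reduction $\ol h$. Then $h\circ f_i=(z-z_i)^{r+1}u_i$, with $u_i$ a unit. Since $z_i$ is the simple root of the $r$-th derivative, we have $z_1\equiv z_2$ and $u_1\equiv u_2$ modulo $t^k$. Subtracting, we find $d\ol h(\nu)=O(z^r)$.

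Write $\nu=\sum_{i=1}^{r-1}\phi_if^{(i)}+\phi_rf^{(r+1)}$. The $\phi_i$ are regular, they are zero for $i>j$, and $\phi_j$ represents the image of $\nu$ in $Q_j$. The claim follows because $d\ol h(f^{(i)})$ has order exactly $r+1-i$.
\end{proof}

\section{Inflection hyperplanes of cuspidal curves}\label{cusp}

We now check that $S(A,p)$ satisfies the hypothesis of Lemma~\ref{recog}. For smooth canonical curves, the analogous fact follows from the monodromy theorem of \cite{EH2}. For cuspidal curves we reduce to the case of a general line bundle.

\begin{Lem}\label{mono}
Let $B$ be a general curve of genus $\gamma$, with $2\le\gamma\le g/2$. A general $L\in\Pic^{g+\gamma-1}(B)$ has $\gamma g^2$ inflection points, all simple. As $L$ varies, their monodromy group is the full symmetric group.
\end{Lem}

\begin{proof}
We have $h^0(L)=g$, and $x$ is an inflection point if and only if $L-gx$ is effective. If $x$ is not simple, then $L-(g+1)x$ or $K_B-L+(g-1)x$ is effective of degree $\gamma-2$. This does not happen for general $L$. So the inflection points form the general fiber of
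\[
\phi\colon B\times B^{(\gamma-1)}\to\Pic^{g+\gamma-1}(B),\qquad (x,D)\mapsto gx+D,
\]
and their number is given by \eqref{plu}.

The locus $h^0(D)\ge2$ has image of codimension at least two, and we disregard it. Elsewhere there is up to scalar a unique differential $\omega_D$ vanishing on $D$, and the ramification divisor of $\phi$ has equation $\omega_D(x)=0$. This divisor is reduced. At a general point of any of its components, the divisor $y_1+\dots+y_{2\gamma-2}$ of $\omega_D$ is a general member of $|K_B|$. There $gx+D=\sum c_iy_i$, where $c$ is a permutation of
\[
(g+1,1^{\gamma-2},0^{\gamma-1})\qquad\text{or}\qquad(g,1^{\gamma-1},0^{\gamma-2}).
\]
In the first case $\sum c_iy_i$ involves exactly $\gamma-1$ of the $y_i$. In the second case the same is true after subtracting $\sum y_i\sim K_B$. Any $\gamma-1$ of the $y_i$ are local coordinates on $|K_B|$. Hence $\phi$ immerses the ramification divisor at such a point, and the conormal line of the image is spanned by $\omega_D$. In particular the ramification index is two.

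Two ramification points over a general branch point therefore have the same $\omega_D$. Their vectors $c,c'$ satisfy $\sum(c_i-c_i')y_i\sim0$ on an open subset of $|K_B|$. The monodromy of $|K_B|$ permutes the $y_i$ arbitrarily: this is clear for $\gamma=2$, and is the uniform position theorem \cite[Chapter III]{ACGH} otherwise. Apply a transposition and subtract. Since the class of $y_i-y_j$ is not constant, we find that $c_i-c'_i$ is independent of $i$. As $\sum c_i=\sum c'_i$, we get $c=c'$, and the two points coincide.

Thus the local monodromy around each branch divisor is a transposition. Let $G_0$ be the normal subgroup they generate. By purity, the orbits of $G_0$ define a connected \'etale cover of $\Pic^{g+\gamma-1}(B)$, through which $\phi$ factors. This cover is trivial, because $\phi$ is surjective on fundamental groups. So $G_0$ is transitive and generated by transpositions, and hence it is the symmetric group.
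\end{proof}

\begin{Prop}\label{genpos}
Let $(A,p)$ be a general pointed curve of genus $g-1$. The inflection points of $|K_A+2p|$ other than $p$ are simple, and any $g$ of the $M$ hyperplanes of $S(A,p)$ are linearly independent.
\end{Prop}

\begin{proof}
Let $\Sigma$ be the set of these points, and $G$ its monodromy group as $(A,p)$ varies. We first show that $G$ is transitive. For $x\in\Sigma$, view $H_x$ as a meromorphic differential with a zero of order at least $g$. It is not holomorphic, because the Weierstrass points of $A$ are simple, so it has a double pole at $p$. In genus $g-1$, a stratum of meromorphic differentials up to scalar, with $k$ distinct zeros and poles, is smooth of dimension $2g-5+k$. Since $(A,p)$ has $3g-5$ moduli, $H_x$ has type $(g,1^{g-2},-2)$. By \cite[Theorem 1.2]{B}, a nonempty meromorphic stratum in genus at least three is connected if it has at least three zeros, one of them of odd order. Hence $G$ is transitive.

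Put $\gamma=\lfloor g/2\rfloor$, and let $B$ be a general curve of genus $\gamma$. Let $F$ be the function field of $B\times B^{(\gamma-1)}$, with generic point $(q,D)$. Set $\Delta=2q+D$, adding a fixed point of $B$ if $g$ is odd, so that $\deg\Delta=g-\gamma+1$. The map $(q,D)\mapsto L:=K_B+\Delta$ to $\Pic^{g+\gamma-1}(B)$ has degree $4\gamma$. By Lemma~\ref{mono}, the Galois group of $F$ acts on the $\gamma g^2$ inflection points of $L$ through a subgroup of index at most $4\gamma<\gamma g^2$ of the symmetric group. Such a subgroup contains the alternating group. In particular none of these points lies on $\Delta$.

Embed $\Delta$ in $\Ps^1_F$, and glue $B_F$ to $\Ps^1_F$ along $\Delta$. The resulting curve $Y$ has arithmetic genus $g$, a tacnode at $q$, and nodes at the other points of $\Delta$. Restriction to $B$ identifies $H^0(\omega_Y)$ with $H^0(L)$. The versal deformation space of $Y$ is smooth over the product of those of its singularities. So we can deform $Y$ over $F[[t]]$, deforming the tacnode to $y^2=(x-t)^3(x+3t)$ and smoothing the nodes. The generic fiber has one cusp and no other singularity. By openness of versality, we can arrange that its pointed normalization $(A,p)$ avoids any given proper closed subset of $M_{g-1,1}$. Its canonical series pulls back to $|K_A+2p|$.

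Let $\Sigma_1\subset\Sigma$ consist of the $\gamma g^2$ points specializing to the inflection points of $L$. They are simple. By transitivity all points of $\Sigma$ are simple, and $|\Sigma|=M<2|\Sigma_1|$. By Hensel's lemma, the Galois group of $F((t))$ gives a subgroup $G_1\subset G$ which preserves $\Sigma_1$ and induces on it at least $\Alt(\Sigma_1)$. The elements of $G_1$ fixing $\Sigma-\Sigma_1$ pointwise form a normal subgroup of index at most $(|\Sigma_1|-1)!$. This subgroup is therefore nontrivial, and so it contains $\Alt(\Sigma_1)$. The $G$-translates of $\Sigma_1$ cover $\Sigma$ and meet each other. Hence $G\supset\Alt(\Sigma)$.

It is now enough to show that $S(A,p)$ spans $H^0(K_A+2p)$. A subspace of dimension $r$ containing it would have weight at least two at every point of $\Sigma$. Then \eqref{plu} would give $2M\le r^3+r$, which is false.
\end{proof}

Consider a pair $(X,\Delta)$, where $X$ is a smooth curve of genus $g-1$ and $\Delta=p_1+p_2$, possibly with $p_1=p_2$. We call it \emph{special} if the Weierstrass weights of $p_1$ and $p_2$ have sum at least two.

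\begin{Lem}\label{special}
Let $(A,p)$ be general and $(X,\Delta)$ special. No map $X\to\Ps^r$ given by a basis of $H^0(K_X+\Delta)$ has $M-r$ of its inflection hyperplanes in $S(A,p)$.
\end{Lem}

\begin{proof}
In a special pair, either both points are Weierstrass points, or one of them is a Weierstrass point which is not simple. So special pairs have at most $3g-6$ moduli, while $(A,p)$ has $3g-5$. Each map has finitely many inflection hyperplanes. It therefore suffices to show that a given set of $M-r$ hyperplanes lies in $S(A,p)$ for only finitely many of the maps $A\to\Ps^r$ satisfying Proposition~\ref{genpos}.

Otherwise there is a one-parameter family of such maps. Each of them is determined by its image. So at a general member, the derivative of the family is a nonzero global section $\nu$ of $\N$. By \eqref{degA}, its image in $Q_r$ is nonzero. By Lemma~\ref{field}, applied with $f_1$ constant, this image has at least $2(M-r)$ zeros. But $2(M-r)>r^3+2r+1=\deg Q_r$.
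\end{proof}

\section{Recovering canonical curves from inflection hyperplanes}\label{rec}

Let $C\subset\Ps^r_K$ be a canonical curve with stable reduction $A\cup_pE$, where $(A,p)$ is general and $E$ is a smooth elliptic curve. Let $C'\subset\Ps^r_K$ be a canonical curve with the same inflection hyperplanes. We will prove that $C'=C$.

\begin{Prop}\label{same}
The stable reduction of $C'$ has a smooth elliptic tail $(E',p')$, with $\Lambda_{E'}=\Lambda_E$. In the special fiber of this lattice, $E'=E$ and $p'=p$. The Weierstrass points specializing to the two tails have the same hyperplanes.
\end{Prop}

\begin{proof}
By Lemma~\ref{tail}, the $\Lambda_A$-limits of the inflection hyperplanes are the members of $S:=S(A,p)$, each taken once, and $H_p(A)$, taken $g^2-1$ times. By Proposition~\ref{genpos} and Lemma~\ref{recog}, we have $\Lambda_A=\Lambda_X$, where $X$ is the normalization of a component of the stable reduction of $C'$ and has genus at least $g-1$. This reduction is thus $X$ itself, or $X$ with two points $p_1,p_2$ identified, or $X\cup_{p'}E'$ with $E'$ of arithmetic genus one. Accordingly $\ol\Lambda_A=H^0(K_X+\Delta)$, with $\Delta=0$, $p_1+p_2$ or $2p'$.

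Call a point of $C'$ \emph{absorbed} if it does not specialize to $X-\Delta$. Both $K_{C'}$ and $K_X+\Delta$ have degree $2g-2$. So the number of absorbed points of a hyperplane section is the total order of the limit hyperplane on the support of $\Delta$. Let $P$ be a Weierstrass point of $C'$, with limit hyperplane $H$. Either $P$ specializes to a point of $X-\Delta$ where $H$ has order at least $g$, or $P$ is absorbed and $H$ has total order at least $g$ on $\Delta$.

Since $2g>2g-2$, the $g^2-1$ points with limit hyperplane $H_p(A)$ are either all absorbed or all specialize to one point of $X-\Delta$. The latter is impossible, because no point has weight greater than $g(g-1)$. Hence they are absorbed, and $\Delta\ne0$.

The support of $\Delta$ maps to one point of $\Ps^r$. So at most $r$ members of $S$ come from absorbed points, and at least $M-r$ Weierstrass points specialize to $X-\Delta$. Let $x\in X-\Delta$ have weight $w>0$, and let $k\le r$ be the dimension of the space of sections of order at least $g$ at $x$. This space contains $w$ members of $S$, so $w\le k$. Also $w\ge k^2$, and thus $w=k=1$. It follows that at least $M-r$ inflection hyperplanes of $|K_X+\Delta|$ lie in $S$. By Lemma~\ref{special}, the pair $(X,\Delta)$ is not special.

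Suppose that $\Delta=p_1+p_2$ with $p_1\ne p_2$. The weight of $p_i$ for $|K_X+\Delta|$ equals its Weierstrass weight $w_i$. By \eqref{plu}, the number of absorbed Weierstrass points is $g(g-1)+w_1+w_2$. This number is at least $g^2-1$, so $(X,\Delta)$ is special, a contradiction. Hence $\Delta=2p'$, and $p'$ is not a Weierstrass point.

Lemma~\ref{tail} now applies to $C'$. Exactly $g^2-1$ Weierstrass points are absorbed, so they have the same hyperplanes as the points of $C$ specializing to $E$. Add to these a hyperplane whose $\Lambda_A$-limit misses both $p$ and $p'$. We obtain $g^2$ hyperplanes, whose limits in $\Lambda_E$ and $\Lambda_{E'}$ are the lists $T$ and $T'$ of Lemma~\ref{tail}.

We now use the standard argument for the uniqueness of a GIT-stable limit. Write $\Lambda_E=\bigoplus Re_i$ and $\Lambda_{E'}=\bigoplus Rt^{c_i}e_i$. Suppose that the set $I$ of indices with $c_i$ minimal has $m<g$ elements. For any hyperplane, either its $\Lambda_E$-limit lies in the span of the $e_i$ with $i\in I$, or its $\Lambda_{E'}$-limit lies in the span of the $t^{c_i}e_i$ with $i\notin I$. Lemma~\ref{tail}(iv) gives $g^2<mg+(g-m)g$, which is absurd.

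So $\Lambda_{E'}=\Lambda_E$ and $T'=T$. By Lemma~\ref{tail}(iii), $E'$ is smooth and has the same inflection hyperplanes as $E$. By Lemma~\ref{tail}(i), $p'=p$. Theorem~2 gives $E'=E$.
\end{proof}

From now on we use the lattice $\Lambda_E$. Let $\N$ be the normal bundle of $E\subset\Ps^r$; it has rank $g-2$ and degree $g^2$. Let $I_d$ be the space of forms of degree $d$ vanishing on $E$, and let $J_d\subset I_d$ be the limit of the space of forms of degree $d$ vanishing on $C$.

\begin{Lem}\label{quadrics}
There are $F_1,\dots,F_{g-3}\in J_2$ and $F_{g-2}\in J_3$ such that the map of sheaves
\[
\Psi=(dF_1,\dots,dF_{g-2})\colon\N\to\O_E(2)^{\oplus(g-3)}\oplus\O_E(3)
\]
is injective. Its cokernel has length $g^2-3g$.
\end{Lem}

\begin{proof}
Since $E$ is projectively normal and $h^0(dK_C)=(2d-1)(g-1)$ for $d\ge2$, we have
\begin{equation}\label{codim}
\dim I_2/J_2\le g-3,\qquad \dim I_3/J_3\le 2g-5 .
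\end{equation}

Let $\G\subset\N$ be a subbundle of rank $\rho\in\{1,2\}$. We claim that the map $I_2\to H^0(\G^\vee(2))$ has rank at least $\rho(g-3)$. Choose general points $x_1,\dots,x_{g-3}\in E$. For $j\le g-3$, the projection of $E$ from $x_1,\dots,x_{j-1}$ is an elliptic normal curve of degree at least four, so its ideal is generated by quadrics. The cones over these quadrics are singular at $x_1,\dots,x_{j-1}$. Their differentials at $x_j$ span the annihilator of the subspace of $\N_{x_j}$ spanned by the directions of $x_1,\dots,x_{j-1}$. This subspace meets $\G_{x_j}$ trivially, because $j-1+\rho\le g-2$ and the points are general. So these differentials span $\G_{x_j}^\vee$. By triangularity, $I_2$ surjects onto $\bigoplus_j\G^\vee(2)_{x_j}$, which proves the claim.

By \eqref{codim} and the claim for $\rho=2$, the differentials of $J_2$ annihilate no subbundle of rank two. Hence we can choose $F_1,\dots,F_{g-3}\in J_2$ whose differentials have a line bundle $\G$ as common kernel. By the claim for $\rho=1$, the image $U$ of $I_2$ in $H^0(\G^\vee(2))$ has dimension at least $g-3$. The image of $I_3$ in $H^0(\G^\vee(3))$ contains $H^0(\O_E(1))\cdot U$. Counting vanishing orders at a point shows that this product has dimension at least $g+(g-3)-1=2g-4$. By \eqref{codim}, some $F_{g-2}\in J_3$ does not annihilate $\G$. Then $\Psi$ is injective, and its cokernel has length $g(2g-3)-g^2$.
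\end{proof}

\begin{Prop}\label{equal}
The curves $C$ and $C'$ coincide.
\end{Prop}

\begin{proof}
The curve $E^\circ:=E-p$ is smooth and affine, so its formal deformations are trivial. It lies in the affine chart complementary to $H_p(E)$. By Proposition~\ref{same}, the formal completions along $E^\circ$ of the stable models of $C$ and $C'$ give maps
\[
f,f'\in\O(E^\circ)[[t]]^{\,r},
\]
both reducing to the inclusion of $E^\circ$. Write $f'\equiv f+t^k\nu\bmod t^{k+1}$. If $\nu$ is tangent to $E^\circ$, we can increase $k$ by changing the trivialization for $C'$. If this goes on forever, the two maps have the same image and $C=C'$. So assume that $\nu$ is a nonzero section of $\N$ on $E^\circ$, and let $\mu$ be the order of its pole at $p$.

Let $x$ be one of the $g^2-1$ inflection points of $E^\circ$. The Weierstrass points of $C$ and $C'$ specializing to $x$ have the same hyperplane. Indeed, the $g^2-1$ common hyperplanes of Proposition~\ref{same} are distinguished by their limits. Let $j$ be minimal such that $\nu$ is a section of $\N_j$. By Lemma~\ref{field}, its nonzero image in $Q_j$ has at least $g^2-1$ zeros on $E^\circ$, and at least $2(g^2-1)$ if $j=r$. In either case \eqref{degE} gives
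\[
\mu\ge g^2-2 .
\]

Let $F\in J_d$, and lift it to a form $\widetilde F$ over $R$ vanishing on $C$. Then
\[
\widetilde F(f')\equiv t^k\,dF(\nu)\bmod t^{k+1}.
\]
If $dF(\nu)\ne0$, then $\widetilde F$ does not vanish identically on $C'$. By Weierstrass preparation, the zeros of $dF(\nu)$ on $E^\circ$ lift, with multiplicities, to zeros of $\widetilde F$ on $C'$. So there are at most $d(2g-2)$ of them. Since $\O_E(d)$ has degree $dg$, the pole of $dF(\nu)$ at $p$ has order at most $d(g-2)$. Thus $\Psi(\nu)$ has a pole of order at most $3(g-2)$, and Lemma~\ref{quadrics} gives
\[
\mu\le 3(g-2)+g^2-3g=g^2-6 .
\]
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem 1]
Let $\mathcal H$ be the irreducible variety of smooth canonical curves in $\Ps^r$ whose Weierstrass points are all simple. A member of $\mathcal H$ has $g^3-g$ distinct inflection hyperplanes, so any smooth canonical curve with the same ones lies in $\mathcal H$.

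The members of $\mathcal H$ which share their inflection hyperplanes with a different member form a constructible set. If this set is dense, it contains a nonempty $PGL(g)$-invariant open set $\mathcal U$. Choose a smoothing of $A\cup_pE$ over $R$ whose generic fiber $C$, canonically embedded, lies in $\mathcal U$. After a finite extension of $K$, there is a canonical curve $C'\ne C$ with the same inflection hyperplanes. This contradicts Proposition~\ref{equal}.
\end{proof}

\section{Inflection hyperplanes of elliptic normal curves}\label{ell}

An elliptic normal curve of degree $n$ has $n^2$ inflection points, all simple, and each inflection hyperplane meets it at one point only. Its dual curve of osculating hyperplanes has degree $n(n-1)$, and has vanishing orders $0,2,3,\dots,n$ at each inflection point.

We will also use the following fact. If $D\subset E'\times E$ is a reduced curve which is finite over $E'$, then the discriminant of $D\to E'$ is an effective divisor of degree $-2\chi(\O_D)=D^2$.

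\begin{proof}[Proof of Theorem 2]
For $s\in E'$, let $H_s$ be the osculating hyperplane of $E'$ at $s$. Consider the divisor
\[
Y:=\{(s,z)\in E'\times E: z\in H_s\}.
\]
It is finite of degree $n$ over $E'$, and
\begin{equation}\label{Y2}
Y^2=2n^2(n-1).
\end{equation}

Let $P'_i\in E'$ and $P_i\in E$ be the points of contact of the $i$-th common inflection hyperplane. The only point of $Y$ over $P'_i$ is $q_i:=(P'_i,P_i)$. Take local coordinates $(s,z)$ at $q_i$. Since the dual curve of $E'$ is ramified at $P'_i$, the Weierstrass polynomial of $Y$ at $q_i$ has the form
\begin{equation}\label{loc}
z^n+a_1(s)z^{n-1}+\dots+a_n(s),\qquad a_l=O(s^2).
\end{equation}
By hypothesis $P_i=P'_j$ for some $i,j$. The $j$-th hyperplane meets $E$ only at $P_j$, so $i=j$; say $i=1$. The equation of $H_s$, evaluated at $P'_1$, vanishes to order $n$ in $s$. Thus $a_n=O(s^3)$ at $q_1$.

Write $Y=\sum m_jY_j$, with $Y_j$ integral of degree $d_j$ over $E'$. Put $Y_{\rm red}=\sum Y_j$ and $k=\sum d_j$. Let $z_1,\dots,z_k$ be the distinct roots of \eqref{loc}, with multiplicities $\mu_1,\dots,\mu_k$, and let $p_l=\sum\mu_az_a^l$. Then
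\[
\det(p_{a+b})_{0\le a,b<k}=\prod_a\mu_a\prod_{a<b}(z_a-z_b)^2 .
\]
By Newton's identities, modulo $s^4$ we have $p_l\equiv-la_l$ for $1\le l\le n$ and $p_l\equiv0$ for $l>n$. All rows of the matrix but the first are therefore $O(s^2)$. So the discriminant of $Y_{\rm red}$ has order at least $2(k-1)$ at each $P'_i$, and
\begin{equation}\label{Yred}
Y_{\rm red}^2\ge2n^2(k-1).
\end{equation}

Suppose that $Y$ is reduced, so that $k=n$. At $q_1$, expand the determinant along its first row. The minor of $p_0$ has last row $(p_n,\dots,p_{2n-2})=O(s^3)$, so it is $O(s^{2n-1})$. The other terms are $O(s^{2n})$. Thus \eqref{Yred} is strict, contradicting \eqref{Y2}. Hence $Z:=Y-Y_{\rm red}$ is not zero.

Suppose next that $Y=mY_{\rm red}$, with $m\ge2$. Then \eqref{Y2} and \eqref{Yred} give $m^2(k-1)\le mk-1$, so $k=1$. Every $H_s$ would then be an inflection hyperplane of $E$, which is absurd. So $Y$ has at least two components.

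Each $Y_j$ passes through all the $q_i$, and $q_i$ is its only point over $P'_i$. Its discriminant thus has order at least $d_j-1$ at each $P'_i$. Therefore
\begin{equation}\label{Yj}
Y_j^2\ge n^2(d_j-1),\qquad Y_j\cdot Y_l\ge n^2\quad(j\ne l).
\end{equation}
It follows that $Z^2\ge0$ and $Y_j\cdot Y_{\rm red}\ge n^2d_j$, whence $Z\cdot Y_{\rm red}\ge n^2(n-k)$. We obtain
\[
2n^2(n-1)=Y_{\rm red}^2+2Z\cdot Y_{\rm red}+Z^2\ge2n^2(k-1)+2n^2(n-k)+Z^2 .
\]
So $Z^2=0$ and $Z\cdot Y_{\rm red}=n^2(n-k)$. By \eqref{Yj}, the first equality shows that $Y$ has exactly one multiple component $Y_1$, and that $d_1=1$ and $Y_1^2=0$. The second shows that $Y_1$ meets $Y_{\rm red}-Y_1$ transversally at each $q_i$.

Near $q_i$, write \eqref{loc} as $(z-\alpha(s))^{m_1}\psi(s,z)$, where $\psi(0,z)=z^b$ and $b=n-m_1$. Differentiating with respect to $s$ at $s=0$ gives
\[
\partial_s\psi(0,z)=m_1\alpha'(0)z^{b-1}.
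\]
If $b\ge2$, the curve $\psi=0$ is singular at $q_i$, contradicting transversality. Thus $m_1=n-1$. This means that a general osculating hyperplane of $E'$ has contact of order $n-1$ with $E$ at some point, so it osculates $E$. The two dual curves coincide, and $E=E'$ by biduality.
\end{proof}

\end{document}
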